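\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Corollary}[thm]{Corollary}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{KeyLemma}[thm]{Key Lemma}
\newtheorem{UHypothesis}[thm]{Universal Hypothesis}
\newtheorem*{mainTheorem}{Theorem \ref{MainTheorem}}

\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Example}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\up}[1]{\left\lceil #1 \right\rceil}
\newcommand{\down}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\fpt}[1]{\operatorname{fpt}(#1)}
\newcommand{\pair}[3]{\left( {#1}, {#3} \bullet {#2} \right)}
\newcommand{\C}{\mathcal{C}}
\newcommand{\NN}{\mathbb{N}}

\begin{document}

\title{A short proof of $F$-purity at the threshold}
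\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hern\'andez showed that a hypersurface in an arbitrary $F$-pure ring is $F$-pure at its $F$-pure threshold, and that it is sharply $F$-pure there exactly when the threshold is a rational number with denominator prime to $p$. In this note, we derive his theorem directly from the definitions, by writing down two maps and taking one supremum. The argument needs no base $p$ expansions, no iteration of a splitting of the hypersurface, and no prior comparison between the different notions of purity for pairs. It also yields the known gaps in the set of all $F$-pure thresholds.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a ring of prime characteristic $p$ whose Frobenius map splits, and let $f \in R$ be a non-zero non-unit. Hara and Watanabe \cite{HW2002} introduced a notion of $F$-purity for pairs $\pair{R}{f}{\lambda}$, where $\lambda \geq 0$ is a real parameter, as a counterpart of log canonicity. The supremum of the parameters giving an $F$-pure pair is the \emph{$F$-pure threshold} $\fpt{f}$ of Takagi and Watanabe \cite{TW2004}. Rounding exponents differently leads to two variants, \emph{strong} $F$-purity \cite{TW2004} and \emph{sharp} $F$-purity \cite{Schwede2008}. The following theorem of Hern\'andez \cite[Theorem 4.9]{Her2012} determines which of these conditions hold at the threshold itself.

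\begin{mainTheorem}
The pair $\pair{R}{f}{\fpt{f}}$ is $F$-pure. It is sharply $F$-pure if and only if $(p^e-1) \cdot \fpt{f} \in \NN$ for some $e \geq 1$. It is not strongly $F$-pure, unless $\fpt{f} = 0$.
\end{mainTheorem}

As in \cite{Her2012}, no finiteness or regularity is asked of $R$. The exception in the last sentence is not recorded there, but it is necessary; see Example \ref{Zero: E}. For earlier results over regular local rings, see \cite[Proposition 2.6]{Hara2006} and the argument of Musta\c{t}\u{a} in \cite[Remark 5.5]{Schwede2008}.

The proof in \cite{Her2012} begins with the fact that the three notions of purity define the same threshold, quoted from \cite[Proposition 2.2]{TW2004} and \cite[Proposition 5.3]{Schwede2008}. It then describes the splittings of powers of $f$ through the base $p$ digits of $\fpt{f}$, iterates a splitting inductively, and compares $\fpt{f}$ with numbers having periodic expansions. For $F$-finite rings, one can avoid the digits by combining \cite[Proposition 2.2]{TW2004} with Propositions 3.3, 3.5 and 5.3 and Corollary 5.4 of \cite{Schwede2008}. That route still requires the iteration, as well as separate arguments for passing between the three roundings.

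Here, all of these steps are replaced by Key Lemma \ref{Key: L}, which says that
\begin{equation} \label{criterion: e} \tag{$\ast$}
R \cdot f^{a/p^e} \subseteq R^{1/p^e} \text{ splits over } R \iff a \leq (p^e-1) \cdot c,
\end{equation}
where $c$ is the supremum of all exponents $a/p^e$ for which such a splitting exists. The idea is to compose a given splitting with \emph{every other} splitting, instead of repeatedly with itself. This shows that the set of these exponents is carried into itself by $t \mapsto (a+t)/p^e$. Thus $(a+c)/p^e \leq c$, which is the inequality in \eqref{criterion: e}. The converse is given by an explicit formula. Once \eqref{criterion: e} is known, each kind of purity becomes an inequality between real numbers, from which both $c = \fpt{f}$ and the theorem can be read off.

\subsection*{Earlier work}
What this note contributes is the proof, not the statements. With $\fpt{f}$ in place of $c$, the criterion \eqref{criterion: e} follows from \cite[Key Lemma 3.4 and Corollary 4.7]{Her2012}, the first of which extends \cite[Proposition 1.9]{MTW2005}, and a version for divisors appears in work of Pande \cite{Pande2023}. The two operations that we perform on splittings are standard. Composition is used in \cite[Proposition 3.3]{Schwede2008} and \cite[Key Lemma 3.4 and Lemma 3.6]{Her2012}. Our explicit formula condenses the changes of exponent and of Frobenius iterate made in \cite[Proposition 3.5]{Schwede2008} and \cite[Lemmas 1.4 and 3.3]{Her2012}. Finally, in $F$-finite regular rings, the inequality $c \leq p^e c - a$ reflects the stability of $F$-jumping exponents under multiplication by $p$ and subtraction of $1$, which was exploited by Blickle, Musta\c{t}\u{a} and Smith \cite{BMS2009}. None of the cited results is used in our proofs.

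\section{Preliminaries}

Let $R$ be a commutative ring of prime characteristic $p$. The letters $q$ and $r$ always stand for powers $p^e$ with $e \geq 1$, and $\NN$ contains $0$. Let $\C_q$ be the set of additive maps $\theta: R \to R$ satisfying
\[ \theta(x^q y) = x \, \theta(y) \quad \text{for all } x, y \in R. \]
If $\theta \in \C_q$ and $\phi \in \C_r$, then $\theta \circ \phi \in \C_{qr}$, since $\theta(\phi(x^{qr}y)) = \theta(x^q \phi(y)) = x \, \theta(\phi(y))$.

We say that $g \in R$ \emph{splits at level $q$} if $\theta(g) = 1$ for some $\theta \in \C_q$. Following \cite{Her2012}, we call $R$ \emph{$F$-pure} if $1$ splits at level $p$. Then $1$ splits at every level, by composition. Such a ring is reduced, and $\C_q$ is just $\operatorname{Hom}_R(R^{1/q}, R)$ written without roots: $\theta$ corresponds to the map $y^{1/q} \mapsto \theta(y)$. In particular, $g$ splits at level $q$ exactly when $R \cdot g^{1/q} \subseteq R^{1/q}$ splits over $R$.

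\begin{UHypothesis}
From now on, $R$ is $F$-pure, and $f \in R$ is neither zero nor a unit.
\end{UHypothesis}

\begin{Definition} \label{Purity: D}
For a real number $\lambda \geq 0$, the pair $\pair{R}{f}{\lambda}$ is
\begin{enumerate}
\item \emph{$F$-pure} if $f^{\down{(q-1)\lambda}}$ splits at level $q$ for every $q$,
\item \emph{strongly $F$-pure} if $f^{\up{q\lambda}}$ splits at level $q$ for some $q$, and
\item \emph{sharply $F$-pure} if $f^{\up{(q-1)\lambda}}$ splits at level $q$ for some $q$.
\end{enumerate}
The \emph{$F$-pure threshold} $\fpt{f}$ is the supremum of the $\lambda$ for which $\pair{R}{f}{\lambda}$ is $F$-pure.
\end{Definition}

\section{Proof of the Key Lemma}

Set
\[ c := \sup \left\{ \, b/r \ : \ b \in \NN \text{ and } f^b \text{ splits at level } r \, \right\}. \]
The set on the right contains $0$. It is bounded by $1$, because for $b \geq r$ and $\phi \in \C_r$, the element $\phi(f^b) = f \, \phi(f^{b-r})$ is not a unit. Hence $0 \leq c \leq 1$.

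\begin{KeyLemma} \label{Key: L}
For every $a \in \NN$ and every $q$, the following are equivalent:
\begin{enumerate}
\item \label{K1} $f^a$ splits at level $q$.
\item \label{K2} $a \leq (q-1) c$.
\item \label{K3} $a = 0$ or $a/q < c$.
\end{enumerate}
\end{KeyLemma}

\begin{proof}
$\eqref{K1} \Rightarrow \eqref{K2}$. Fix $\theta \in \C_q$ with $\theta(f^a) = 1$. Whenever $\phi \in \C_r$ and $\phi(f^b) = 1$, we have
\[ (\theta \circ \phi)(f^{ar+b}) = \theta\big(f^a \phi(f^b)\big) = 1. \]
So $f^{ar+b}$ splits at level $qr$, and therefore $a + b/r \leq qc$. Taking the supremum over all such $b/r$ gives $a + c \leq qc$.

$\eqref{K2} \Rightarrow \eqref{K3}$. If $a > 0$, then $c > 0$, and so $a \leq (q-1)c < qc$.

$\eqref{K3} \Rightarrow \eqref{K1}$. Fix $\sigma \in \C_q$ with $\sigma(1) = 1$. This map settles the case $a = 0$. If $a/q < c$, then there are $b/r > a/q$ and $\phi \in \C_r$ with $\phi(f^b) = 1$. As $bq - ar > 0$, we may define
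\[ \theta(y) := (\phi \circ \sigma)\big(f^{bq-ar} \, y^r\big). \]
This map is additive, and it lies in $\C_q$ because $\phi \circ \sigma \in \C_{qr}$. Finally,
\[ \theta(f^a) = \phi\big(\sigma(f^{bq})\big) = \phi(f^b) = 1. \qedhere \]
\end{proof}

\section{The main results}

\subsection{Purity at the threshold}

\begin{thm} \label{MainTheorem}
The pair $\pair{R}{f}{\fpt{f}}$ is $F$-pure. It is sharply $F$-pure if and only if $(p^e-1) \cdot \fpt{f} \in \NN$ for some $e \geq 1$. It is not strongly $F$-pure, unless $\fpt{f} = 0$.
\end{thm}

\begin{proof}
By Key Lemma \ref{Key: L}, the pair $\pair{R}{f}{\lambda}$ is $F$-pure if and only if
\[ \down{(q-1)\lambda} \leq (q-1)c \quad \text{for every } q. \]
This holds when $\lambda \leq c$. When $\lambda > c$, it fails as soon as $(q-1)(\lambda - c) \geq 1$. Thus $\fpt{f} = c$, and $\pair{R}{f}{c}$ is $F$-pure.

Likewise, $\pair{R}{f}{c}$ is sharply $F$-pure if and only if $\up{(q-1)c} \leq (q-1)c$ for some $q$, which says that $(q-1)c \in \NN$. It is strongly $F$-pure if and only if $\up{qc} \leq (q-1)c$ for some $q$, which says that $c = 0$.
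\end{proof}

\begin{Remark}
The other definitions of $\fpt{f}$ in the literature give the same number, so the theorem holds for each of them. Indeed, by Key Lemma \ref{Key: L}, a pair with $\lambda > c$ is neither strongly nor sharply $F$-pure, while a pair with $\lambda = 0$ or $\lambda < c$ is both, since then $\up{(q-1)\lambda} \leq \up{q\lambda} \leq (q-1)c$ for large $q$. Also, the proof above is unchanged if the splittings in Definition \ref{Purity: D}(1) are required only for large $q$.
\end{Remark}

\begin{Example} \label{Zero: E}
The threshold can vanish. Let $R = \mathbb{F}_p[x,y]/(xy)$ and $f = x$. The $\mathbb{F}_p$-linear map that sends $x^{pi} \mapsto x^i$ and $y^{pi} \mapsto y^i$ for $i \in \NN$, and kills all other monomials, lies in $\C_p$ and fixes $1$. Hence $R$ is $F$-pure. If $a \geq 1$ and $\theta \in \C_q$, then $y \, \theta(x^a) = \theta(y^q x^a) = 0$, so $\theta(x^a) \neq 1$. Therefore $\fpt{f} = 0$, and the pair $\pair{R}{f}{\fpt{f}}$ is strongly $F$-pure.
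\end{Example}

\subsection{The set of all $F$-pure thresholds}

The other principal result of \cite{Her2012}, namely its Proposition 4.8, is also contained in the Key Lemma. For $F$-finite regular rings, it is due to Blickle, Musta\c{t}\u{a} and Smith \cite[Proposition 4.3]{BMS2009}.

\begin{Proposition}
For every $a \in \NN$ and every $q$, the number $\fpt{f}$ lies outside the open interval $\big( \frac{a}{q}, \frac{a}{q-1} \big)$.
\end{Proposition}

\begin{proof}
Since $\fpt{f} = c$, this is the implication $\eqref{K3} \Rightarrow \eqref{K2}$ of Key Lemma \ref{Key: L}.
\end{proof}

\begin{thebibliography}{MTW05}

\bibitem[BMS09]{BMS2009}
M.~Blickle, M.~Musta\c{t}\u{a}, and K.~E. Smith, \emph{$F$-thresholds of hypersurfaces}, Trans. Amer. Math. Soc. \textbf{361} (2009), 6549--6565.

\bibitem[Har06]{Hara2006}
N.~Hara, \emph{$F$-pure thresholds and $F$-jumping exponents in dimension two}, with an appendix by P.~Monsky, Math. Res. Lett. \textbf{13} (2006), 747--760.

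\bibitem[HW02]{HW2002}
N.~Hara and K.-i. Watanabe, \emph{$F$-regular and $F$-pure rings vs.\ log terminal and log canonical singularities}, J. Algebraic Geom. \textbf{11} (2002), 363--392.

\bibitem[Her12]{Her2012}
D.~J. Hern\'andez, \emph{$F$-purity of hypersurfaces}, Math. Res. Lett. \textbf{19} (2012), 389--401. Statement numbers refer to the preprint arXiv:1112.2424.

\bibitem[MTW05]{MTW2005}
M.~Musta\c{t}\u{a}, S.~Takagi, and K.-i. Watanabe, \emph{$F$-thresholds and Bernstein--Sato polynomials}, European Congress of Mathematics, Eur. Math. Soc., Z\"urich, 2005, 341--364.

\bibitem[Pan23]{Pande2023}
S.~Pande, \emph{A Frobenius version of Tian's alpha-invariant}, arXiv:2311.00989.

\bibitem[Sch08]{Schwede2008}
K.~Schwede, \emph{Generalized test ideals, sharp $F$-purity, and sharp test elements}, Math. Res. Lett. \textbf{15} (2008), 1251--1261.

\bibitem[TW04]{TW2004}
S.~Takagi and K.-i. Watanabe, \emph{On $F$-pure thresholds}, J. Algebra \textbf{282} (2004), 278--297.

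\end{thebibliography}

\end{document}
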